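\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sH{{\mathfrak H}} \def\sM{{\mathfrak M}}
\def\sN{{\mathfrak N}} \def\sS{{\mathfrak S}}
\def\dC{{\mathbb C}}   \def\dR{{\mathbb R}}
\def\cA{{\mathcal A}}  \def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}  \def\cL{{\mathcal L}}
\def\bL{{\mathbf L}}
\def\rF{{\rm F}}       \def\rK{{\rm K}}
\def\ran{{\rm ran\,}}  \def\dom{{\rm dom\,}}
\def\cran{{\rm \overline{ran}\,}}
\def\IM{{\rm Im\,}}
\def\uphar{{\upharpoonright\,}}
\def\wt{\widetilde}    \def\f{\varphi}

\begin{document}

\title[$Q$-functions as compressions]
{$Q$-functions of nonnegative operators\\ as compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

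\begin{abstract}
A short proof is given of the theorem of Arlinski\u{\i} and Hassi on
$Q$-functions of Kre\u{\i}n--Ovcharenko type. It covers the existence
of special pairs of nonnegative selfadjoint extensions, the direct and
inverse theorems for their $Q$-functions, and the fact that the
Kre\u{\i}n--Ovcharenko characterization holds precisely in finite
dimensions. A special pair is encoded by one operator and one
subspace, so that the limit properties of its $Q$-functions follow
from the spectral theorem. The associated positive boundary triplets
are obtained from an explicit formula.
\end{abstract}
\maketitle

\section{Introduction}

{\bf Notations.} Hilbert spaces are complex and separable, subspaces
are closed, and $P_\sM$ is the orthogonal projection onto $\sM$. We
write $\bL(\cH,\sH)$ for the bounded operators from $\cH$ to $\sH$ and
put $\dR_+=[0,\infty)$. An operator is positive definite if it
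majorizes $cI$ for some $c>0$. A nonnegative selfadjoint operator or
relation $\wt S$ has a closed form $\wt S[\cdot,\cdot]$, whose domain
$\cD[\wt S]$ carries the inner product
$(u,v)_{\wt S}=\wt S[u,v]+(u,v)$.

\vskip 0.3cm
Throughout, $S$ is a closed nonnegative symmetric operator in $\sH$
whose domain need not be dense. Its Friedrichs and Kre\u{\i}n
extensions are $S_\rF$ and $S_\rK$, and
\[
\sN_\lambda=\sH\ominus\ran(S-\bar\lambda I),\quad
\lambda\in\dC\setminus\dR_+,\qquad \sN=\sN_{-1}.
\]
One calls $S$ \emph{simple} if the $\sN_\lambda$ have dense span. Two
selfadjoint extensions are \emph{disjoint} if their intersection is
$S$. Let $\wt S\ge0$ be a selfadjoint extension and let
$\dim\cH=\dim\sN$. A \emph{$\gamma$-field}
$\gamma(\lambda)\in\bL(\cH,\sH)$ and a \emph{$Q$-function}
$Q(\lambda)\in\bL(\cH)$ corresponding to $\wt S$ are defined by
$\cran\gamma(\lambda)=\sN_\lambda$ and
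\begin{equation}\label{gQ}
\begin{split}
\gamma(\lambda)-\gamma(z)&=(\lambda-z)(\wt S-\lambda I)^{-1}\gamma(z),\\
Q(\lambda)-Q(z)^*&=(\lambda-\bar z)\gamma(z)^*\gamma(\lambda),
\qquad \lambda,z\in\dC\setminus\dR_+;
\end{split}
\end{equation}
cf.\ \cite{LT}. For a densely defined $S$ with disjoint $S_\rF$ and
$S_\rK$, M.G.~Kre\u{\i}n and I.E.~Ovcharenko \cite{KrO2} considered
the $\gamma$-fields with
\begin{equation}\label{range}
\ran\gamma(-a)=\ran\big((S_\rK+aI)^{-1}-(S_\rF+aI)^{-1}\big)^{1/2},
\quad a>0.
\end{equation}
The $Q$-function of such a field is a \emph{$Q_\rF$-function} if
$\wt S=S_\rF$ and $Q(x)\to0$ strongly as $x\uparrow0$. It is a
\emph{$Q_\rK$-function} if $\wt S=S_\rK$ and $Q(x)\to0$ strongly as
$x\downarrow-\infty$.

\begin{definition}
Let $M$ and $N$ be $\bL(\cH)$-valued Herglotz--Nevanlinna functions,
holomorphic and boundedly invertible on $\dC\setminus\dR_+$. Then
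$M\in\sS_\rF(\cH)$, respectively $N\in\sS_\rK(\cH)$, if for every
$g\ne0$
\[
\begin{array}{lll}
{\rm(F1)}\ M(x)g\to0, &{\rm(K1)}\ (N(x)g,g)\to+\infty, &x\uparrow0,\\
{\rm(F2)}\ (M(x)g,g)\to-\infty, &{\rm(K2)}\ N(x)g\to0,
 &x\downarrow-\infty,\\
{\rm(F3)}\ x^{-1}M(x)g\to0, &{\rm(K3)}\ x(N(x)g,g)\to-\infty,
 &x\downarrow-\infty.
\end{array}
\]
\end{definition}

The statement announced in \cite{KrO2} reads: \textit{the
$\bL(\cH)$-valued $Q_\rF$-functions ($Q_\rK$-functions) of densely
defined nonnegative operators are exactly the members of
$\sS_\rF(\cH)$ (of $\sS_\rK(\cH)$).} Yu.M.~Arlinski\u{\i} and S.~Hassi
\cite{AH} found that these classes in fact describe the following
pairs.

\begin{definition}
Two disjoint nonnegative selfadjoint operator extensions $S_0$, $S_1$
of $S$ form a special pair if
\begin{enumerate}
\item[(a)] $S_0[\cdot,\cdot]$ is a restriction of $S_1[\cdot,\cdot]$;
\item[(b)] $\inf\{S_1[u-\f]:\f\in\cD[S_0]\}=0$ for every $u\in\cD[S_1]$.
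\end{enumerate}
\end{definition}

For a disjoint pair with property (a) put
\begin{gather*}
R_k=(I+S_k)^{-1},\qquad T_k(\lambda)=(I-(1+\lambda)R_k)^{-1},
\qquad k=0,1,\\
D=R_1-R_0\ge0,\qquad Z=D^{1/2}\uphar\sN\in\bL(\sN,\sH),
\end{gather*}
and define on $\dC\setminus\dR_+$
\begin{equation}\label{Q01}
\begin{split}
Q_0(\lambda)&=-I_\sN+(1+\lambda)Z^*T_0(\lambda)Z,\\
Q_1(\lambda)&=I_\sN+(1+\lambda)Z^*T_1(\lambda)Z.
\end{split}
\end{equation}
These are the functions \cite[(6.1), (6.2)]{AH}. The main theorem of
\cite{AH} (see Corollary~4.3 and Theorems 6.3, 6.4 there) has four
parts.
\begin{enumerate}
\item[(A)] \textit{If $\dim\sN=\infty$ and $S$ has disjoint nonnegative
selfadjoint operator extensions, then it has a special pair other than
$\{S_\rF,S_\rK\}$.}
\item[(B)] \textit{For every special pair, $Q_0\in\sS_\rF(\sN)$ and
$Q_1=-Q_0^{-1}\in\sS_\rK(\sN)$.}
\item[(C)] \textit{Up to a congruence, every function $Q$ of either
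class comes from a special pair of a simple operator $S$. If
$\dim\cH<\infty$ or $\IM Q(i)$ is positive definite, then $S$ is
densely defined and the pair is $\{S_\rF,S_\rK\}$.}
\item[(D)] \textit{The Kre\u{\i}n--Ovcharenko statement is true if and
only if $\dim\cH<\infty$.}
\end{enumerate}

The proof in \cite{AH} passes to Hermitian contractions and uses the
theory of their $Q$-functions developed in \cite{KrO} and by
Arlinski\u{\i}, Hassi, and de~Snoo in \cite{AHS}. The realization
theorem, the identification of the extreme pair, and the first two
limit conditions are imported from \cite{AHS}, and the third condition
requires a separate theorem. The pairs are built by a block operator
construction from von Neumann's theorem on operator ranges. A later
construction uses contractive extensions with exit \cite{AH2}.

In this note (A)--(D) are proved directly, as Theorems \ref{A},
\ref{B}, \ref{C}, and \ref{D}. There are two simplifications. First,
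a special pair is determined by $R_1$ and a subspace $\sM$, and $Q_1$
is unitarily equivalent to the compression
\[
P_\sM(I-(1+\lambda)R_1)^{-1}\uphar\sM .
\]
Thus one scalar integral gives (K1)--(K3), and the inverse problem is
solved by reading the same formula backwards. Second, the pair in (A)
is written down explicitly, and its verification rests on the fact
that a nonzero entire function has no zero of infinite order. The last
section recovers, from the same description, the results on boundary
triplets in \cite[Theorems 7.11, 7.13, 7.17]{AH}.

No result of \cite{AH,AH2,AHS,KrO} is assumed. Besides the spectral
theorem and the representation theorems for closed forms \cite{Ka}, the
proofs use only the classical theorems of Douglas, Kre\u{\i}n,
Stieltjes, and Na\u{\i}mark stated in Section~\ref{prel}. Several
auxiliary steps are known and are reproved here. Lemma~\ref{short} is
due to Kre\u{\i}n \cite{Kr}, and Proposition~\ref{pairs} is a version
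of \cite[Proposition~3.1, Theorem~3.3]{AH}; see also \cite{AZ}.
Formulas close to \eqref{model} appear in \cite{AH3}, and
Lemma~\ref{invert} rests on a familiar property of monotone limits,
cf.\ \cite{BHSW}. The idea of separating operator ranges by analytic
functions is also old; see \cite{Sch,Kos} and the discussion in
\cite{AZ}.

\section{Preliminaries}\label{prel}

\subsection{Operator ranges}
Douglas' lemma \cite{Doug} says that $\ran A\subset\ran B$ if and only
if $AA^*\le cBB^*$ for some $c>0$, and that $AA^*\le BB^*$ if and only
if $A=BC$ with a contraction $C$. In particular,
$\ran(AA^*)^{1/2}=\ran A$, which will be used without comment. Let
$0\le R\le I$ and let $\sigma_f$ be the spectral measure of $R$ at the
vector $f$. With $1/0=\infty$, Douglas' lemma and the spectral theorem
give
\begin{equation}\label{test}
\begin{split}
f\in\ran R^{1/2}
&\iff \varepsilon(\cdot,f)f\le R\ \text{ for some }\varepsilon>0\\
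&\iff \int_{[0,1]}r^{-1}\,d\sigma_f(r)<\infty .
\end{split}
\end{equation}

\subsection{Nonnegative selfadjoint extensions}
The map $\wt S\mapsto R=(I+\wt S)^{-1}$ is a bijection from the
nonnegative selfadjoint relations onto the nonnegative contractions,
and $\wt S$ is an operator exactly when $\ker R=\{0\}$. The inclusion
$S\subset\wt S$ means that $R$ agrees with $(I+S)^{-1}$ on
$\sN^\perp$. Two extensions are therefore disjoint exactly when
$\ker(R'-R'')=\sN^\perp$. By Kre\u{\i}n's theorem \cite{Kr} (see
\cite{CS} for nondense domains), the extensions of $S$ fill the
operator interval $R_\rF\le R\le R_\rK$, whose endpoints correspond to
$S_\rF$ and $S_\rK$.

\begin{lemma}\label{short}
If $R_\rF\le R\le R_\rK$, then
\begin{align*}
\sN\cap\ran R^{1/2}&=\ran(R-R_\rF)^{1/2},\\
\sN\cap\ran(I-R)^{1/2}&=\ran(R_\rK-R)^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
The operator $R-R_\rF$ lies between $0$ and $R$ and vanishes on
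$\sN^\perp$, which gives $\supset$ in the first line. If
$f\in\sN\cap\ran R^{1/2}$, then for small $\varepsilon>0$ the operator
$R-\varepsilon(\cdot,f)f$ is a nonnegative contraction that agrees with
$R$ on $\sN^\perp$. Hence it majorizes $R_\rF$, and
$f\in\ran(R-R_\rF)^{1/2}$ by \eqref{test}. For the second line argue in
the same way with $R_\rK-R\le I-R$ and $R+\varepsilon(\cdot,f)f$.
\end{proof}

\subsection{Stieltjes functions}
A Stieltjes function is a Herglotz--Nevanlinna function that is
holomorphic on $\dC\setminus\dR_+$ and nonnegative on $(-\infty,0)$.
The $\bL(\cH)$-valued Stieltjes functions are exactly the functions
\begin{equation}\label{model}
N(\lambda)=W^*(I-(1+\lambda)R)^{-1}W,\qquad 0\le R\le I,\quad
W\in\bL(\cH,\sH).
\end{equation}
Indeed, \eqref{model} is a Stieltjes function by the spectral theorem.
Conversely, a scalar Stieltjes function is uniquely of the form
$c+\int_{\dR_+}(t-\lambda)^{-1}d\tau(t)$, where $c\ge0$, $\tau\ge0$,
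and $\int(1+t)^{-1}d\tau<\infty$ \cite{KacK}. Apply this to
$(N(\lambda)g,g)$, substitute $r=(1+t)^{-1}$, place the mass $c$ at
$r=0$, and polarize. The result is
$N(\lambda)=\int_{[0,1]}(1-(1+\lambda)r)^{-1}d\Sigma(r)$ with a
nonnegative operator measure $\Sigma$ of total mass $N(-1)$. By
Na\u{\i}mark's theorem \cite[Chapter~4]{Pa},
$\Sigma(\cdot)=W^*E(\cdot)W$ with a projection-valued measure $E$, and
one takes $R=\int r\,dE(r)$. After restriction to a reducing subspace
the representation is \emph{minimal}: the sets $R^n\ran W$, $n\ge0$,
have dense span.

\begin{lemma}\label{limits}
Let $N$ be given by \eqref{model} with $\ker W=\{0\}$. Then
\begin{align*}
{\rm(K1)}&\iff\ran W\cap\ran(I-R)^{1/2}=\{0\},\\
{\rm(K2)}&\iff\ran W\perp\ker R,\\
{\rm(K3)}&\iff\ran W\cap\ran R^{1/2}=\{0\}.
\end{align*}
\end{lemma}
\begin{proof}
For $s>0$ one has
\begin{equation}\label{integral}
(N(-s)g,g)=\int_{[0,1]}\frac{d\sigma_{Wg}(r)}{1-r+sr}.
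\end{equation}
As $s\downarrow0$ the integrand increases to $1/(1-r)$. As
$s\uparrow\infty$ it decreases to the indicator of $\{0\}$, while its
product with $s$ increases to $1/r$. Now use monotone convergence and
\eqref{test}.
\end{proof}

\begin{lemma}\label{invert}
$M\in\sS_\rF(\cH)$ if and only if $N=-M^{-1}\in\sS_\rK(\cH)$.
\end{lemma}
\begin{proof}
Let $A_t$ be a nondecreasing family of positive definite operators.
Then $A_t^{-1}$ decreases strongly to some $L\ge0$, and
\begin{equation}\label{mono}
L=0\iff (A_tg,g)\to\infty\ \text{ for all }g\ne0 .
\end{equation}
Here $\Rightarrow$ follows from $\|g\|^4\le(A_tg,g)(A_t^{-1}g,g)$. For
$\Leftarrow$, note that $L\le A_t^{-1}$ gives
$\|A_t^{1/2}L^{1/2}\|\le1$, so $(A_tg,g)$ stays bounded for
$g\in\ran L^{1/2}$.

Under either hypothesis of the lemma, $M$ and $N$ are both
Herglotz--Nevanlinna functions, hence nondecreasing on $(-\infty,0)$.
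By (F1) or (K2), $N$ is a Stieltjes function. Apply \eqref{mono} to
$N(x)$ as $x\uparrow0$, and to $-M(x)$ and $-xN(x)$ as
$x\downarrow-\infty$; the last family is monotone by \eqref{integral}.
This gives (F$j$)$\iff$(K$j$) for $j=1,2,3$.
\end{proof}

\section{Special pairs of nonnegative selfadjoint extensions}

\subsection{Description by means of a subspace}
Let $S_1$ be a nonnegative selfadjoint operator and put
$J=R_1^{1/2}$, $J'=(I-R_1)^{1/2}$. By the spectral theorem $J$ maps
$\sH$ unitarily onto $\cD[S_1]$, and $S_1[Jf]=\|J'f\|^2$.

\begin{proposition}\label{pairs}
A nonnegative selfadjoint relation $S_0$ satisfies {\rm(a)} if and only
if
\begin{equation}\label{proj}
D=R_1-R_0=JP_\sM J
\end{equation}
for a subspace $\sM$. In this case $\cD[S_0]=J\sM^\perp$, and
\begin{equation}\label{M}
\begin{split}
S_0\text{ is an operator}&\iff\sM\cap\ran J=\{0\},\\
{\rm(b)}&\iff\sM\cap\ran J'=\{0\}.
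\end{split}
\end{equation}
Moreover, {\rm(a)} and {\rm(b)} hold together if and only if $D\ge0$ and
\begin{equation}\label{sing}
\ran D^{1/2}\cap\ran R_0^{1/2}
=\ran D^{1/2}\cap\ran(I-R_1)^{1/2}=\{0\}.
\end{equation}
\end{proposition}
\begin{proof}
The closed restrictions of $S_1[\cdot,\cdot]$ are its restrictions to
the sets $J\sM^\perp$. For $h\in\sH$ and $f\in\sM^\perp$ one has
$(JP_{\sM^\perp}Jh,Jf)_{S_1}=(h,Jf)$, so the relation associated with
this restriction has $R_0=JP_{\sM^\perp}J$. This proves the first
assertion.

The kernel of $R_0$ is $\{h:Jh\in\sM\}$, which gives the first line of
\eqref{M}. Condition (b) says that $J'\sM^\perp$ is dense in
$\cran J'$. A vector $g\in\cran J'$ is orthogonal to $J'\sM^\perp$
exactly when $J'g\in\sM$, which gives the second line.

Under \eqref{proj} the sets $\ran D^{1/2}=J\sM$ and
$\ran R_0^{1/2}=J\sM^\perp$ meet only in $0$. Conversely, if $D\ge0$,
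then $D\le J^2$ gives $D=JEJ$ and $R_0=J(I-E)J$ with $0\le E\le I$.
Both $\ran D^{1/2}$ and $\ran R_0^{1/2}$ contain $\ran JE(I-E)$, so if
they meet only in $0$, then $E=E^2$ and \eqref{proj} holds. Finally,
$m\in\ran J'$ if and only if $Jm\in\ran J'$, because $J$ and $J'$
commute and $m=J'(J'm)+J(Jm)$. Hence (b) is equivalent to
$J\sM\cap\ran J'=\{0\}$.
\end{proof}

By Lemma~\ref{short} the pair $\{S_\rF,S_\rK\}$ always satisfies
\eqref{sing}. It is therefore special when its members are disjoint
operators.

\subsection{Construction of special pairs}

\begin{theorem}\label{A}
Let $\dim\sN=\infty$ and let $S$ have two disjoint nonnegative
selfadjoint operator extensions. Then $S$ has a special pair with
$S_0\ne S_\rF$ and $S_1\ne S_\rK$.
\end{theorem}
\begin{proof}
All operators between $R_\rF$ and $R_\rK$ agree on
$\ker(R_\rK-R_\rF)$, so by hypothesis this kernel is $\sN^\perp$.
Identify $\sN$ with $L^2(0,1)$. Let $A_0$ and $A_1$ be multiplication
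by $e^{-1/t}$ and $e^{-1/(1-t)}$, and define $B\in\bL(\ell^2,\sN)$ by
\[
(Bc)(t)=\sum_{n\ge0}c_n\frac{t^n}{n!}.
\]
The range of $B$ contains the polynomials, so $\ker B^*=\{0\}$. It
consists of entire functions. If $f\ne0$ is entire, then
$|f(t)|\ge\delta t^n$ near $0$ for some $n$ and $\delta>0$, so
$e^{1/t}f\notin L^2(0,1)$. The same applies at $t=1$. Thus
\begin{equation}\label{entire}
\ran B\cap\ran A_0=\ran B\cap\ran A_1=\{0\}.
\end{equation}
Since $\Delta=A_0^2+BB^*+A_1^2\ge e^{-4}I$, one can define
$G=(R_\rK-R_\rF)^{1/2}\Delta^{-1/2}\in\bL(\sN,\sH)$. Then
$\ker G=\{0\}$, $\ker G^*=\sN^\perp$, and $G\Delta G^*=R_\rK-R_\rF$. Put
\[
R_0=R_\rF+GA_0^2G^*,\qquad R_1=R_\rK-GA_1^2G^*.
\]
The difference $D=GBB^*G^*$ is nonnegative with kernel $\sN^\perp$.
Hence $R_0$ and $R_1$ define disjoint extensions $S_0\ne S_\rF$ and
$S_1\ne S_\rK$. If $R_0f=0$, then $A_0G^*f=0$, so $f$ lies in
$\sN^\perp$, where $R_0=(I+S)^{-1}$ is injective. Thus $R_0$ and
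$R_1\ge R_0$ are injective, and both extensions are operators.

Finally, $\ran D^{1/2}=G\,\ran B\subset\sN$, while Lemma~\ref{short}
gives
\[
\sN\cap\ran R_0^{1/2}=G\,\ran A_0,\qquad
\sN\cap\ran(I-R_1)^{1/2}=G\,\ran A_1 .
\]
So \eqref{sing} follows from \eqref{entire}.
\end{proof}

The theorem applies in particular when $\dim\sH=\infty$ and
$\dom S=\{0\}$, since then $0$ and $I$ are disjoint extensions.

\section{$Q$-functions corresponding to special pairs}

\subsection{The compression formula}

\begin{lemma}\label{comp}
Let $S_0$, $S_1$ be disjoint nonnegative selfadjoint operator extensions
of $S$ satisfying {\rm(a)}, and let $\sM$ be as in \eqref{proj}. Then
$Z=JV$ for an isometry $V\in\bL(\sN,\sH)$ with range $\sM$, and
\begin{equation}\label{key}
Q_1(\lambda)=V^*(I-(1+\lambda)R_1)^{-1}V,\qquad
Q_0(\lambda)=-Q_1(\lambda)^{-1}.
\end{equation}
Moreover, $\gamma_k=T_kZ$ and $Q_k$ are a $\gamma$-field and a
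$Q$-function corresponding to $S_k$.
\end{lemma}
\begin{proof}
Write $\mu=1+\lambda$. By disjointness $ZZ^*=D$, and both $Z$ and $Z^*$
have dense range in $\sN$. Since $\|Z^*f\|=\|P_\sM Jf\|$ and
$\cran P_\sM J=\sM$, there is an isometry $V$ of $\sN$ onto $\sM$ with
$VZ^*=P_\sM J$. Then $Z=JV$ and
\[
Q_1=V^*(I+\mu R_1T_1)V=V^*T_1V .
\]
The identity $T_1-T_0=\mu T_0DT_1=\mu T_1DT_0$ gives
\[
Q_0Q_1=-I+\mu Z^*(T_0-T_1+\mu T_0DT_1)Z=-I,
\]
and likewise $Q_1Q_0=-I$. Next,
$\ran(S-\bar\lambda I)=(I-\bar\mu R_k)\sN^\perp$, so
$\sN_\lambda=T_k(\lambda)\sN$. Finally, \eqref{gQ} follows from
$R_kT_k(\lambda)=(S_k-\lambda I)^{-1}$ and
\begin{align*}
T_k(\lambda)-T_k(z)&=(\lambda-z)R_kT_k(\lambda)T_k(z),\\
(1+\lambda)T_k(\lambda)-(1+z)T_k(z)&=(\lambda-z)T_k(z)T_k(\lambda).
\qedhere
\end{align*}
\end{proof}

\subsection{The direct and inverse theorems}

\begin{theorem}\label{B}
For every special pair, $Q_0\in\sS_\rF(\sN)$, $Q_1\in\sS_\rK(\sN)$, and
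$Q_0Q_1=Q_1Q_0=-I_\sN$.
\end{theorem}
\begin{proof}
By \eqref{key}, $Q_1$ is boundedly invertible and has the form
\eqref{model} with $R=R_1$ and $\ran W=\sM$. The conditions in
Lemma~\ref{limits} hold by \eqref{M} and $\ker R_1=\{0\}$. For $Q_0$
apply Lemma~\ref{invert}.
\end{proof}

\begin{theorem}\label{C}
Let $Q\in\sS_\rF(\cH)$ and $k=0$, or let $Q\in\sS_\rK(\cH)$ and $k=1$.
Then there are a simple operator $S$ with $\sN=\cH$, a special pair of
its extensions, and an isomorphism $Y$ of $\cH$ such that
$Q=Y^*Q_kY$. If $\dim\cH<\infty$, or if $\IM Q(i)$ is positive
definite, then $S$ is densely defined, $S_0=S_\rF$, and $S_1=S_\rK$.
\end{theorem}
\begin{proof}
Let $k=1$. Then $Q$ is a Stieltjes function; take a minimal
representation \eqref{model} of it. Since $W^*W=Q(-1)$ is boundedly
invertible, $W$ is injective and $\sM=\ran W$ is closed. By
Lemma~\ref{limits}, $\ker R$ is orthogonal to $\sM$, hence to every
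$R^n\sM$, and so $\ker R=\{0\}$. Define $S_0$, $S_1$, and $S$ by
\[
R_1=R,\qquad R_0=R^{1/2}P_{\sM^\perp}R^{1/2},\qquad S=S_0\cap S_1 .
\]
By Lemma~\ref{limits} and \eqref{M} this is a special pair. The
operator $Y=V^*W$ is an isomorphism of $\cH$ onto $\sN$ with $VY=W$, so
$Q=Y^*Q_1Y$ by \eqref{key}. A vector orthogonal to all
$\sN_\lambda=T_1(\lambda)\sN$ is orthogonal to all
$R^n\sN\supset JR^n\sM$, and it vanishes by minimality and
$\ker J=\{0\}$. Thus $S$ is simple. It remains to identify $\sN$ with
$\cH$ by a unitary map.

For $k=0$, Lemma~\ref{invert} and the case just treated give
$-Q^{-1}=Y^*Q_1Y$, that is, $Q=Y^{-1}Q_0(Y^{-1})^*$.

Now let $Q=Y^*Q_kY$. The operator $Z$ is injective, and
$(\IM Q(i)g,g)=\|T_k(i)ZYg\|^2$ by \eqref{gQ}. Under either additional
hypothesis $Z$ is therefore bounded below, so $\ran D^{1/2}=\sN$. Then
\eqref{sing} and Lemma~\ref{short} give $R_0=R_\rF$ and $R_1=R_\rK$. If
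$h$ is orthogonal to $\dom S=R_0\sN^\perp$, then
$R_0h\in\sN\cap\ran R_0^{1/2}=\{0\}$, so $h=0$.
\end{proof}

\subsection{The Kre\u{\i}n--Ovcharenko statement}

\begin{theorem}\label{D}
For each of the two classes, the Kre\u{\i}n--Ovcharenko statement holds
if and only if $\dim\cH<\infty$. In fact, if a special pair has
$S_0\ne S_\rF$, then $Q_0$ is not a $Q_\rF$-function of any operator;
if it has $S_1\ne S_\rK$, then $Q_1$ is not a $Q_\rK$-function of any
operator.
\end{theorem}
\begin{proof}
Suppose that $Q_0$ is a $Q_\rF$-function of an operator $S'$ with
$\gamma$-field $\gamma'$. Put $Z'=\gamma'(-1)$ and
$R'=(I+S'_\rF)^{-1}$. Taking $z=-1$ in \eqref{gQ} gives
\begin{equation}\label{taylor}
Q_0(\lambda)=Q_0(-1)+(1+\lambda)(Z')^*(I-(1+\lambda)R')^{-1}Z'.
\end{equation}
Comparison of Taylor coefficients with \eqref{Q01} yields
$Z^*R_0^nZ=(Z')^*(R')^nZ'$ for all $n\ge0$. Hence $Zg\mapsto Z'g$
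extends to a unitary map $U$ of $\sN$ onto the defect subspace $\sN'$
of $S'$, and $(R_0^nf,f)=((R')^nUf,Uf)$ for $f\in\sN$. Moments
determine a measure on $[0,1]$, so $f$ and $Uf$ have the same spectral
measure. By \eqref{test} and Lemma~\ref{short},
\[
U\,\ran(R_0-R_\rF)^{1/2}=U(\sN\cap\ran R_0^{1/2})
=\sN'\cap\ran(R')^{1/2}=\{0\}.
\]
Thus $S_0=S_\rF$. For $Q_1$ take $R'=(I+S'_\rK)^{-1}$ and apply
\eqref{test} to $I-R_1$ and $I-R'$. With Theorems \ref{A} and \ref{B}
this disproves the statement when $\dim\cH=\infty$.

Let $\dim\cH<\infty$, and let $Q$ be a $Q_\rF$- or $Q_\rK$-function of
$S$ with $\gamma$-field $\gamma$. The pair $\{S_\rF,S_\rK\}$ is
special, and $\gamma(-1)=ZY$ with an isomorphism $Y:\cH\to\sN$. As in
\eqref{taylor}, $Q$ differs by a constant from $Y^*Q_0Y$, respectively
$Y^*Q_1Y$. By Theorem~\ref{B} and the normalization of $Q$ the constant
is zero, and $Q$ lies in the asserted class.

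Conversely, by Theorem~\ref{C} a function of either class equals
$Y^*Q_kY$ for the pair $\{S_\rF,S_\rK\}$ of a densely defined $S$. Its
$\gamma$-field is $\gamma_kY$, and only \eqref{range} has to be checked.
From $T_1=T_0+(1+\lambda)T_0DT_1$ one gets $\gamma_1=\gamma_0Q_1$.
Hence, at $\lambda=-a$,
\[
(S_\rK+aI)^{-1}-(S_\rF+aI)^{-1}=R_1T_1-T_0R_0=T_0DT_1
=\gamma_0Q_1\gamma_0^* .
\]
As $Q_1(-a)$ is positive definite, the square root of this operator has
range $\ran\gamma_0(-a)=\ran\gamma_1(-a)$.
\end{proof}

\begin{remark}
{\rm Formula \eqref{key} also gives a counterexample in closed form. In
$L^2(-\pi,\pi)$ let $\sM$ be the Hardy space $H^2$ and let $R_1$ be
multiplication by $r(\theta)=(1+e^{1/\theta})^{-1}$. A nonzero $f$ in
$\sM$ or $\sM^\perp$ has $\log|f|\in L^1$ \cite[Theorem~2.2]{Du},
whereas $\int\log r=\int\log(1-r)=-\infty$. So such an $f$ lies neither
in $\ran J$ nor in $\ran J'$. Thus \eqref{proj} defines a special pair
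with $\ker D=\{0\}$, whence $\dom S=\{0\}$ and $R_1\ne I=R_\rK$.
Consequently the Toeplitz operators with symbols
$(e^{1/\theta}+1)/(e^{1/\theta}-\lambda)$ form a function in
$\sS_\rK(H^2)$ that is not a $Q_\rK$-function.}
\end{remark}

\section{Positive boundary triplets and their Weyl functions}

Let $S$ be densely defined, and let $S_0$, $S_1$ be disjoint
nonnegative selfadjoint extensions satisfying (a). As in \cite{AH}, a
\emph{boundary pair} consists of a Hilbert space $\cH$ and a bounded
surjection $\Gamma_0:\cD[S_1]\to\cH$ with kernel $\cD[S_0]$; for more
general notions see \cite{Post,DHM}.

By Lemma~\ref{comp}, $Z=JV$ maps $\sN$ unitarily onto the orthogonal
complement $J\sM$ of $\cD[S_0]$ in $\cD[S_1]$. Hence $\Gamma_0Z$ has an
inverse $X\in\bL(\cH,\sN)$. Put $\cL=\dom S_0+J\sM\subset\dom S^*$.
Since $\ran Z\subset\ker(S^*+I)$, each $u\in\cL$ has a unique
representation
\[
u=R_0h+Zg,\quad h\in\sH,\ g\in\sN;\qquad
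h=(S^*+I)u,\quad g=X\Gamma_0u .
\]
In these coordinates define
\begin{equation}\label{G1}
\Gamma_1u=X^*(Z^*h-g).
\end{equation}

\begin{theorem}
\begin{enumerate}
\item[(i)] $\Gamma_1$ is the only map from $\cL$ to $\cH$ such that
\begin{equation}\label{green}
S_1[u,v]=(S^*u,v)-(\Gamma_1u,\Gamma_0v),\quad u\in\cL,\ v\in\cD[S_1].
\end{equation}
It is bounded for the norm $\|u\|_{S_1}+\|S^*u\|$, its kernel is
$\dom S_1$, and its range is $\cH$.
\item[(ii)] The Weyl function, defined by
$M(\lambda)\Gamma_0u=\Gamma_1u$ for $u\in\cL\cap\sN_\lambda$, equals
$X^*Q_0(\lambda)X$.
\item[(iii)] The operator $\cA\{u,\Gamma_0u\}=\{S^*u,-\Gamma_1u\}$,
$u\in\cL$, is nonnegative and selfadjoint in $\sH\oplus\cH$ and extends
$S$. Its closed form is $\{v,\Gamma_0v\}\mapsto S_1[v]$,
$v\in\cD[S_1]$. In particular, $\dom\cA^{1/2}\cap\cH=\{0\}$.
\item[(iv)] If the pair is special, then $M\in\sS_\rF(\cH)$,
$\ran\cA^{1/2}\cap\cH=\{0\}$, and
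$\inf_{\f\in\dom S_0}\cA[\{v-\f,\Gamma_0v\}]=0$ for all
$v\in\cD[S_1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) One has $u=R_1h-Z(Z^*h-g)$, and the component of $v$ in $J\sM$ is
$ZX\Gamma_0v$. Therefore
\[
(u,v)_{S_1}=(h,v)-(Z^*h-g,X\Gamma_0v),
\]
which is \eqref{green}. Uniqueness holds because $\Gamma_0$ is onto.
Boundedness and surjectivity are visible in \eqref{G1}, and
$\Gamma_1u=0$ means $u=R_1h$.

(ii) The equation $S^*u=\lambda u$ means $h=(1+\lambda)u$. Its
solutions in $\cL$ are $u=T_0(\lambda)Zg$, $g\in\sN$, and for these
\eqref{G1} reads $\Gamma_1u=X^*Q_0(\lambda)g$.

(iii) The stated form is closed because $\Gamma_0$ is bounded. It is
densely defined because $\Gamma_0$ is onto and its kernel is dense in
$\sH$. By \eqref{green} its selfadjoint operator extends $\cA$. The two
operators coincide, since
\[
(\cA+I)\{u,\Gamma_0u\}=\{h,\ X^{-1}(I+XX^*)g-X^*Z^*h\}
\]
runs through all of $\sH\oplus\cH$. Both $\Gamma_0$ and $\Gamma_1$
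vanish on $\dom S$, so $S\subset\cA$.

(iv) The first claim follows from (ii) and Theorem~\ref{B}. The last
one is (b), since $\dom S_0$ is dense in $\cD[S_0]$. If
$\{0,e\}=\cA^{1/2}w$, then
$|(\Gamma_0v,e)|\le\|w\|\,S_1[v-\f]^{1/2}$ for all $v\in\cD[S_1]$ and
$\f\in\cD[S_0]$. By (b), $e$ is orthogonal to $\ran\Gamma_0=\cH$.
\end{proof}

\end{document}
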